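\documentclass[onecolumn,nofootinbib,tightenlines,notitlepage,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\e}{\epsilon}
\newcommand{\ec}{\epsilon_{\textnormal{cor}}}
\newcommand{\es}{\epsilon_{\textnormal{sec}}}
\newcommand{\Qtol}{Q_{\textnormal{tol}}}
\newcommand{\leak}{\textnormal{leak}_{\textnormal{EC}}}

\begin{document}

\title{Finite-Key Quantum Cryptography with an Untrusted Receiver\\ and Square-Root Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

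\begin{abstract}
The finite-key bound of Tomamichel, Lim, Gisin and Renner for BB84 has two limitations. With $M$ transmitted signals it falls short of the asymptotic key length by order $M^{3/4}$, as do its later refinements, and it needs an assumption on the memory of the receiver. Here we remove both at once. We give a prepare-and-measure protocol for BB84 hardware whose key length at error rate $Q$ is $M(1-2h(Q))-O(\sqrt{M\ln(1/\e)})$. It is $\e$-secure even if the receiver is given all its bases in advance and measures all signals jointly. With added noise it tolerates error rates up to $12.4\%$, where $11\%$ was the best known value for such receivers. We also show that the original asymmetric protocol needs no memory assumption. The proofs rest on one inequality, obtained by complex interpolation.
\end{abstract}

\maketitle

The BB84 protocol~\cite{bb84} for quantum key distribution (QKD) asymptotically yields $1-2h(Q)$ secret bits per sifted signal at error rate $Q$~\cite{sp00}, where $h$ is the binary entropy. Tomamichel, Lim, Gisin and Renner~\cite{tlgr} proved a finite version of this statement. From $n$ raw key bits and $k$ test bits, their asymmetric protocol extracts
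\begin{equation}\label{eq:old}
 \ell = n\big(q-h(\Qtol+\mu)\big)-\leak-\log\frac{2}{\es^2\ec},
 \qquad \mu\approx\sqrt{\ln(4/\es)/k},
\end{equation}
secret bits, where $q$ measures the quality of the source. Later work sharpened the statistics and the privacy amplification~\cite{ht12,tl17,mzc,dupuis,rt26}. The strongest bound of this form that we know is due to Tan, Regula and Tomamichel~\cite{trt26}.

These refinements improve constants, but not the order of the finite-size loss. If $M$ signals are sent and the test basis has probability $p_z$, sifting discards about $2p_zM$ signals, while the margin $\mu$ costs order $\sqrt M/p_z$ bits. The sum is at least of order $M^{3/4}$. Hayashi's second-order analysis of the optimal basis ratio gives exactly this order~\cite{hayashi22}.

A second limitation is that~\eqref{eq:old} assumes Bob's key measurements could be postponed until after the test, as is the case for a memoryless device. Ref.~\cite{tlgr} asks whether this can be relaxed. Entropy accumulation covers devices with memory that answer one basis choice at a time (see~\cite{bluhm}). For a device that measures all signals jointly, Tomamichel, Fehr, Kaniewski and Wehner proved security up to an error rate of $1.5\%$~\cite{tfkw}. Beigi and Tomamichel recently reached the rate $1-2h(Q)$, and hence $11\%$~\cite{bt26}. Both results concern uniformly random bases that are revealed after Bob has received the signals. Without a quantum memory, sifting halves their rates.

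In this work we treat the two problems together. For an arbitrary receiver we obtain the full rate per \emph{transmitted} signal, with a loss of order $\sqrt M$. We raise the rate for such receivers above $1-2h(Q)$ and the error threshold to $12.4\%$. Finally, we answer the question of~\cite{tlgr} for the asymmetric protocol itself.

The protocol combines known ideas. Counting errors after error correction, so that no bits are spent on testing, appears in~\cite{fmc}. Secret bases were proposed in~\cite{hkh}, and the recovery of such a basis key by privacy amplification is used in~\cite{wdl,tan22}. Adding noise, with the resulting rate for trusted devices, is due to Kraus, Gisin and Renner~\cite{kgr}. Our contribution is the security analysis and the bounds that follow from it.

\section*{Results}

\subsection*{Security Definitions}

Alice and Bob have private randomness, trusted classical computers and an authenticated public channel. Eve controls the quantum channel, and her system $E$ includes all public messages. Let $\Omega$ be the event that the protocol accepts, with keys $\mathbf S$ and $\hat{\mathbf S}$. The protocol is \emph{$\e$-secure} if, for every attack,
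\begin{equation}\label{eq:sec}
 \tfrac12\big\|\rho_{\mathbf S\hat{\mathbf S}E\wedge\Omega}
 -\upsilon_{\mathbf S\hat{\mathbf S}}\otimes\rho_{E\wedge\Omega}\big\|_1\le\e .
\end{equation}
Here $\upsilon$ describes two equal, uniform keys, and $\wedge\,\Omega$ denotes the subnormalized state on the event $\Omega$. This is the usual composable criterion, and it covers both correctness and secrecy.

We write $\log$ for the binary logarithm, $|x|$ for the Hamming weight, and $Q*\delta:=Q(1-\delta)+(1-Q)\delta$. We always take $\Qtol\le\frac12$. All quantum systems have arbitrary finite dimension.

\subsection*{Device Model}

Alice's source is that of~\cite{tlgr}. For each signal she keeps a system $A_i$ and obtains her bit by measuring it with the binary POVM $\{\sM^0_x\}$ (basis $\mathbb X$) or $\{\sM^1_x\}$ (basis $\mathbb Z$). The preparation quality is
\[
 q:=-\log c,\qquad c:=\max_{x,z}\big\|\sqrt{\sM^0_x}\sqrt{\sM^1_z}\big\|^2 .
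\]
For strings $\theta$ and $x$ we write $\sM^\theta_x=\bigotimes_i\sM^{\theta_i}_{x_i}$. The source is \emph{ideal} if the $A_i$ are qubits measured in the computational or the Hadamard basis. Then $q=1$.

Bob's device holds an arbitrary system $B$. It receives his entire basis string $b$ and applies an arbitrary POVM $\{B^b_y\}$. It must not send information out of his laboratory, whether directly or through reuse after the protocol has ended~\cite{bck}. An attack is thus a state on $ABE$, independent of the bases, together with a family of POVMs.

If Bob substitutes a bit for each missing detection, nothing more is assumed. If he discards undetected positions, we require the block form of the detection condition of~\cite{tlgr}: the POVM element of each detection pattern does not depend on the bases. The measurement then factors into a basis-independent step that produces the pattern and a measurement that outputs bits.

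\subsection*{Protocol Definition}

Our main protocol, $\boldsymbol\Psi$, is given in Table~\ref{tb:prot}. It has a \emph{public mode} and a \emph{recycling mode}. In both, $\ell$ is the net number of new secret bits.

\begin{table}[h]
\begin{description}
\item[State Preparation] In public mode, Alice and Bob draw basis strings $a,b\in\{0,1\}^M$ uniformly and independently. In recycling mode, they share a uniform secret key $\Theta$ of $K\ge M$ bits, and $a=b$ consists of its first $M$ bits. Alice sends $M$ signals in the bases $a$.
\item[Measurement] Bob's device is given $b$. All its outputs are recorded before anything is announced.
\item[Sifting] Bob announces the detection pattern. In public mode, $a$ and $b$ are announced too. The parties keep the first $n$ detected positions with $a_i=b_i$, and abort if there are fewer. Their bits on these positions are $\mathbf X$ and $\mathbf Y$. Alice obtains $\tilde{\mathbf X}$ by flipping each bit of $\mathbf X$ independently with probability $\delta\in[0,\frac12)$.
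\item[Error Correction] Alice sends $\leak$ bits computed from $\tilde{\mathbf X}$ and public randomness. Bob forms an estimate $\hat{\mathbf X}$ of $\tilde{\mathbf X}$. Alice then sends a random universal$_2$ hash of $\tilde{\mathbf X}$ of length $\lceil\log(1/\ec)\rceil$, called the tag.
\item[Parameter Estimation] Bob accepts if $\hat{\mathbf X}$ has the same tag and $|\hat{\mathbf X}\oplus\mathbf Y|\le n\,(\Qtol*\delta)$. He announces only this verdict.
\item[Privacy Amplification] Alice applies a public random universal$_2$ function. In public mode she hashes $\tilde{\mathbf X}$ to $\ell$ bits. In recycling mode she hashes $(\Theta,\tilde{\mathbf X})$ to $K+\ell$ bits. Bob does the same with $\hat{\mathbf X}$. The old key $\Theta$ is discarded, also after an abort.
\end{description}
\caption{The protocol $\boldsymbol\Psi$.}\label{tb:prot}
\end{table}

We also analyze the asymmetric protocol of~\cite{tlgr}, denoted $\boldsymbol\Phi$. We fix $M$ in advance, because iterative sifting is known to be unsafe~\cite{pfister}. For an integer $m\ge2$, each party chooses $\mathbb Z$ with probability $p_z=1/(1+\sqrt{m-1})$. A position with matching bases is then a $\mathbb Z$ position with probability $1/m$.

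After all measurements in $\boldsymbol\Phi$, the bases are announced and the first $N$ detected positions with matching bases are kept. Let $T$ be the set of $\mathbb Z$ positions among them. The raw key consists of the first $n$ kept positions outside $T$. The protocol aborts if there are too few positions for either step. Alice announces her bits on $T$, and Bob aborts if more than $\Qtol|T|$ of them differ from his. Error correction, the tag comparison and privacy amplification are as in public mode with $\delta=0$.

\subsection*{Security Analysis}

Theorems~\ref{thm:main}--\ref{thm:asym} hold for every receiver allowed by the device model. The first replaces the statistical term of~\eqref{eq:old} by a term of order $\sqrt n$, with no bits spent on testing.

\begin{theorem}\label{thm:main}
For $\delta=0$, the protocol $\boldsymbol\Psi$ is $(\ec+\es)$-secure in either mode if
\begin{equation}\label{eq:main}
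 \ell\le n\big(q-h(\Qtol)\big)-\leak
 -\frac{2}{\ln2}\sqrt{2^q\,n\ln\frac2\es}-\log\frac{32}{\es^3\ec}\,.
\end{equation}
\end{theorem}

Added noise increases the leading term. Define
\[
 g_\delta(Q):=h(Q)-h\Big(\tfrac12-\tfrac12\sqrt{1-16\,\delta(1-\delta)\,Q(1-Q)}\Big).
\]

\begin{theorem}\label{thm:noise}
Let the source be ideal, let $\mu:=\frac1{1-2\delta}\sqrt{\frac{\ln(4/\es)}{2n}}$, and suppose $\Qtol+\mu\le\frac12$. The protocol $\boldsymbol\Psi$ is $(\ec+\es)$-secure in either mode if
\begin{equation}\label{eq:noise}
 \ell\le n\big(1-g_\delta(\Qtol+\mu)\big)-\leak
 -7\sqrt{n\ln\frac8\es}-\log\frac{128(n+1)}{\es^3\ec}\,.
\end{equation}
\end{theorem}

The basis key need not be shared in advance. It can be grown from one short run in public mode, without resetting Bob's device between runs.

\begin{theorem}\label{thm:boot}
Suppose that the honest channel is lossless and causes independent errors at rate $Q\in(0,\frac12)$. Let
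\[
 r=q-2h(Q)\qquad\text{or, for an ideal source,}\qquad r=1-g_\delta(Q)-h(Q*\delta),
\]
and assume $r>0$. There is a constant $C$, depending only on $Q$, $q$ and $\delta$, with the following property. For all $M$ and $0<\e\le\frac12$ there is an $\e$-secure prepare-and-measure protocol that sends $M$ signals, needs no initial basis key, aborts on the honest channel with probability at most $\e$, and outputs at least
\[
 rM-C\sqrt{M\ln(1/\e)}
\]
key bits.
\end{theorem}

The next theorem removes the memory assumption from~\eqref{eq:old}.

\begin{theorem}\label{thm:asym}
Let $k:=N/m$ and $\Lambda:=\ln(4m^2/\es)$, and suppose $k\ge\Lambda$. The protocol $\boldsymbol\Phi$ is $(\ec+\es)$-secure if
\begin{equation}\label{eq:asym}
 \ell\le nq-N\big(h(\Qtol)+\nu\big)-\leak-\log\frac4{\es^2\ec},
 \qquad \nu:=5\sqrt{\frac\Lambda k}+\frac\Lambda k\,.
\end{equation}
\end{theorem}

Finally, the square-root term in~\eqref{eq:main} is necessary, even for an honest receiver. Let $V:=Q(1-Q)\log^2\frac{1-Q}Q$, and let $G(z)$ be the probability that a standard Gaussian exceeds $z$.

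\begin{proposition}\label{prop:conv}
Fix $z>0$, $\ec$, and $\Qtol=Q$ with $0<2h(Q)<1$. Run $\boldsymbol\Psi$ in public mode with ideal lossless devices, $\delta=0$, $M=3n$ and $\leak=\lceil nh(Q)+\log n\rceil$. Let the error correction message, the tag and the key be uniformly random linear functions of $\mathbf X$, and let Bob decode by searching the error patterns of weight at most $nQ$. If
\[
 \ell=\big\lceil n(1-h(Q))-\leak-2z\sqrt{nV}\,\big\rceil ,
\]
then some attack makes the left side of~\eqref{eq:sec} at least $G(z)^2-o(1)$ as $n\to\infty$.
\end{proposition}

The Methods section explains the argument. Complete proofs are in the Supplementary Notes.

\section*{Discussion}

Consider first the asymptotic rates. Theorems~\ref{thm:boot} and~\ref{thm:asym} each give $q-2h(Q)$ bits per transmitted signal. (In the latter, take for instance $m\approx\sqrt N$.) For $q=1$ this is twice what uniform bases with sifting provide. The second rate in Theorem~\ref{thm:boot} is larger still for small $\delta>0$, because the noise gains order $\delta\log(1/\delta)$ and costs order $\delta$.

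Expanding that rate to second order around $\delta=\frac12$ shows that it is positive for suitable $\delta$ whenever
\[
 (1-2Q)^3>2Q(1-Q)\ln\frac{1-Q}{Q}.
\]
This still holds at $Q=12.4\%$, the threshold found for trusted devices in~\cite{kgr}. The rate $1-2h(Q)$ per \emph{sifted} bit for an arbitrary receiver is the result of~\cite{bt26}. We do not claim that the public mode of Theorem~\ref{thm:main} with an ideal source improves on that work.

For finite $M$, Theorem~\ref{thm:boot} lowers the loss from order $M^{3/4}$ to order $M^{1/2}$. For large $M$ it therefore gives a longer key than the analyses of~\cite{tlgr,hayashi22,trt26}, although these rely on a model of the receiver. Since $G(z)^2=e^{-z^2(1+o(1))}$, Proposition~\ref{prop:conv} shows that the coefficient of $\sqrt{n\ln(1/\es)}$ in~\eqref{eq:main} cannot be lowered below $2\sqrt V$. This is about $1.65$ at $Q=2.5\%$, whereas our coefficient is about $4.08$.

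The bound is also useful for short blocks. At $Q=1\%$ and $\e=10^{-10}$, Table~1 of~\cite{trt26} reports $0.456$, $0.671$ and $0.761$ key bits per sifted bit for $10^4$, $10^5$ and $10^6$ sifted bits. Take $q=1$, $\ec=\es=5\cdot10^{-11}$ and $\Qtol=Q+3\sqrt{Q(1-Q)/n}$. Assume $\leak=0.0913\,n+6.5\sqrt n$, which corresponds to the leakage coefficients $(1.13,3.82)$ quoted in~\cite{trt26} at a decoding failure rate of $0.5\%$. The last two terms of~\eqref{eq:main} then cost at most $20.2\sqrt n+142$ bits. Direct substitution gives $0.52$, $0.73$ and $0.79$, rounded down.

This comparison depends on the leakage model, and its gain comes from spending no bits on testing. For trusted devices, the method of~\cite{fmc} already has a square-root loss per sifted bit, but with balanced bases it loses half the signals in sifting.

In conclusion, neither the $M^{3/4}$ loss nor the memory assumption is inherent to BB84 hardware. We have not optimized the constant in Theorem~\ref{thm:boot}, and its proof uses an inefficient decoder; Theorems~\ref{thm:main}, \ref{thm:noise} and~\ref{thm:asym} allow any one-way code. We do not treat weak coherent sources, and we do not improve the asymptotic rates known for trusted receivers. The optimal coefficient in~\eqref{eq:main} remains open.

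\section*{Methods}

\subsection*{Correctness}

Let $\Omega'$ be the event that the protocol accepts and Bob's estimate equals Alice's string. The tag is universal$_2$ and chosen independently of both strings, so $\Pr[\Omega\setminus\Omega']\le\ec$. This branch contributes at most $\ec$ to~\eqref{eq:sec}. On $\Omega'$ the keys agree. It therefore suffices to show that
\[
 \Delta:=\tfrac12\big\|\rho_{\mathbf SE\wedge\Omega'}-\upsilon_{\mathbf S}\otimes\rho_{E\wedge\Omega'}\big\|_1\le\es .
\]

\subsection*{Secrecy}

The proof in~\cite{tlgr} regards Bob's test results as a random sample from one string of hypothetical $\mathbb Z$ outcomes. No such string need exist when his measurement depends on all bases at once. As in~\cite{tfkw,bt26}, we instead bound the norm of an average of operators, one for each basis string. The first step expresses $\Delta$ in a suitable form.

\begin{lemma}\label{lem:hash}
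Let $\sum_x\ket x\bra x\otimes\rho_x$ be a subnormalized classical-quantum state. Suppose Eve also learns a $\lambda$-bit function of $x$ and a random universal$_2$ function $f$ with $j$ output bits. Then the distance $\Delta$ for the key $f(x)$ satisfies
\[
 \Delta=\sum_x\tr(\rho_xA_x)
\]
for some Hermitian operators $A_x$ with $\|A_x\|\le1$ and $\sum_xA_x^2\le2^{j+\lambda-1}$.
\end{lemma}

This is a dual form of leftover hashing, closely related to the measured-entropy bounds of~\cite{rt26,trt26}. It leads to a bound on $\Delta$ in terms of $\|\Ex_\theta W_\theta\|$, where $W_\theta$ tests whether Bob and Eve both know much about Alice's string in the bases $\theta$.

The uncertainty principle makes $W_{\theta'}W_\theta$ small when $\theta$ and $\theta'$ differ almost everywhere. Two independent strings differ in only half the positions, which is what limits~\cite{tfkw}. The following inequality passes from strongly correlated strings to independent ones. We identify bit strings with subsets.

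\begin{lemma}\label{lem:int}
Let $\Ex$ be the average over $a\in\{0,1\}^N$ with independent bits, each equal to $1$ with probability $p\in(0,1)$. Let $u_a$ and $v_a$ be vectors such that, for some $\alpha,\beta,\gamma>0$,
\[
 |\ip{u_a}{v_b}|\le\gamma\,\alpha^{|a\setminus b|}\beta^{|b\setminus a|}\qquad\text{for all }a,b .
\]
Then, for $0<\sigma\le\frac13$ and $t=2\sigma/(1-\sigma)$,
\[
 |\ip{\Ex u}{\Ex v}|^2\le\big(\Ex\|u\|^2\;\Ex\|v\|^2\big)^{1-t}
 \Big(\gamma^2\big[1+p(1-p)(\alpha+\beta)^2\sigma\big]^N\Big)^{t}.
\]
\end{lemma}

Theorem~\ref{thm:main} follows by applying this to $v_\theta=W_\theta\phi$, where $\phi$ is a top eigenvector of $\Ex W_\theta$. For Theorem~\ref{thm:noise} we purify the added noise, following Renes and Smith~\cite{rs07}, and restrict $v_\theta$ to a typical subspace of the noise register. For Theorem~\ref{thm:asym} the lemma shows that, unless the top eigenvalue is small, Bob can narrow Alice's $\mathbb Z$ outcomes on a random set down to a short list almost surely. Doing so on $m$ disjoint sets covers the whole block.

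\appendix
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section*{Supplementary Note 1: Finite Key Analysis}

We use two standard facts. A Hamming ball of radius $nQ\le n/2$ in $\{0,1\}^n$ has at most $2^{nh(Q)}$ points. If $\sM_x\ge0$, $\sum_x\sM_x\le1$ and the $H_x$ are Hermitian, Kadison's inequality gives
\begin{equation}\label{eq:kad}
 \Big(\sum_x\sM_x\otimes H_x\Big)^2\le\sum_x\sM_x\otimes H_x^2 .
\end{equation}
Error correction and the tag reveal $\lambda=\leak+\lceil\log(1/\ec)\rceil$ bits. Hence
\[
 2^{\ell+\lambda-1}\le L_0:=2^{\ell+\leak}/\ec .
\]

\subsection*{Reduction for the protocol $\boldsymbol\Psi$}

Condition on the detection pattern, on the seeds for error correction and the tag, and on $a\oplus b$. These data are public and determine the kept positions, and $\Delta$ is an average over them. Let $\psi$ be the resulting state on $ABE$, which we may take to be pure.

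In public mode put $\Theta:=a$. In both modes $\Theta$ is then uniform and independent of $\psi$. Let $\theta\in\{0,1\}^n$ be its restriction to the kept positions. Bob's bits on these positions arise from a POVM $\{B_y^\Theta\}$, which we allow to depend on all of $\Theta$.

Let $p(s)$ be the probability of the noise string $s$. Let $C^\Theta_{\tx}$ be the sum of $B^\Theta_y$ over those $y$ for which $\Omega'$ occurs when $\tilde{\mathbf X}=\tx$. All these $y$ satisfy $|\tx\oplus y|\le n(\Qtol*\delta)$.

In public mode, apply Lemma~\ref{lem:hash} separately for each $\Theta$, with $j=\ell$. In recycling mode, apply it once to the input $(\Theta,\tx)$, with $j=K+\ell$. Both cases give
\[
 \Delta=\Ex_\Theta\bra\psi\sum_{x,s}p(s)\,\sM^\theta_x\otimes C^\Theta_{x\oplus s}\otimes A^\Theta_{x\oplus s}\ket\psi,
 \qquad \Ex_\Theta\sum_{\tx}(A^\Theta_{\tx})^2\le L_0 .
\]

We need the second bound for each $\Theta$. Put $L_E:=16L_0/\es^2$, and let $\Pi_\Theta$ project onto the eigenvalues of $\sum_{\tx}(A^\Theta_{\tx})^2$ that are at most $L_E$. Then $\Ex\|(1-\Pi_\Theta)\psi\|^2\le L_0/L_E=(\es/4)^2$. The operator in the formula for $\Delta$ has norm at most one. Replacing $\psi$ by $\Pi_\Theta\psi$ therefore changes the value by at most $\es/2$. With $R^\Theta_{\tx}:=|\Pi_\Theta A^\Theta_{\tx}\Pi_\Theta|$ we obtain
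\begin{equation}\label{eq:red}
 \Delta\le\frac\es2+\Ex_\Theta\bra\psi\sum_{x,s}p(s)\,\sM^\theta_x\otimes C^\Theta_{x\oplus s}\otimes R^\Theta_{x\oplus s}\ket\psi ,
\end{equation}
where $0\le R^\Theta_{\tx}\le1$ and $\sum_{\tx}(R^\Theta_{\tx})^2\le L_E$ for every $\Theta$.

We bound the last term of~\eqref{eq:red} for each fixed value of the bits of $\Theta$ outside $\theta$, and so write $\theta$ in place of $\Theta$. The complement of $\theta$ is denoted $\bar\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $s=0$ and $\sum_xC_x^\theta\le L_B:=2^{nh(\Qtol)}$. Let
\[
 W_\theta:=\sum_x\sM_x^\theta\otimes C_x^\theta\otimes R_x^\theta,\qquad \omega:=\|\Ex W_\theta\| .
\]
We must show $\omega\le\es/2$.

Let $\theta$ and $\theta'$ differ in $d$ positions. From $0\le W_\theta\le1$ and~\eqref{eq:kad},
\[
 W_\theta^2\le\mathsf C:=\sum_z\sM_z^\theta\otimes C_z^\theta\otimes1,\qquad
 W_{\theta'}^2\le\mathsf R:=\sum_x\sM_x^{\theta'}\otimes1\otimes(R_x^{\theta'})^2 .
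\]
For each $x$,
\[
 \big\|\sqrt{\mathsf C}\,\sM_x^{\theta'}\sqrt{\mathsf C}\big\|
 =\Big\|\sum_z\sqrt{\sM_x^{\theta'}}\,\sM_z^\theta\sqrt{\sM_x^{\theta'}}\otimes C_z^\theta\Big\|\le c^dL_B .
\]
Since $\mathsf C$ acts trivially on $E$, summing over $x$ gives
\[
 \|W_{\theta'}W_\theta\|^2\le\big\|\sqrt{\mathsf C}\,\mathsf R\sqrt{\mathsf C}\big\|\le c^dL_BL_E .
\]

Let $\phi$ be a unit eigenvector of $\Ex W_\theta$ with eigenvalue $\omega$. Put $v_\theta:=W_\theta\phi$ and $u_\theta:=v_{\bar\theta}$. Then $\Ex u=\Ex v=\omega\phi$ and $\Ex\|u\|^2=\Ex\|v\|^2\le\omega$. Lemma~\ref{lem:int} applies with $p=\frac12$, $\gamma^2=L_BL_Ec^n$ and $\alpha=\beta=c^{-1/2}$. It gives $\omega^4\le\omega^{2-2t}[L_BL_E(c+\sigma)^n]^t$. Because $t/(2+2t)=\sigma/(1+\sigma)$,
\begin{equation}\label{eq:game}
 \omega\le\big[L_BL_E\,(c+\sigma)^n\big]^{\sigma/(1+\sigma)} .
\end{equation}

Take $\Lambda:=\ln(2/\es)$ and $\sigma:=\sqrt{c\Lambda/n}$. If $\sigma>\frac13$, then $2\sqrt{n\Lambda/c}>2n/(3c)>n\ln(1/c)$. The right side of~\eqref{eq:main} is then negative and there is nothing to prove. Otherwise we use $(c+\sigma)^n\le c^ne^{n\sigma/c}$. The right side of~\eqref{eq:game} is at most $e^{-\Lambda}$ as soon as
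\begin{equation}\label{eq:cond}
 L_BL_E\,c^n\le e^{-\Lambda-2\sqrt{n\Lambda/c}} .
\end{equation}
Inserting $L_B$ and $L_E$ turns~\eqref{eq:cond} into~\eqref{eq:main}.
\end{proof}

\subsection*{Added noise}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
By Naimark's theorem we may enlarge $B$ so that all of Bob's measurements are projective. Put $w:=n(\Qtol+\mu)$. If $|x\oplus y|>w$, Hoeffding's inequality gives
\[
 \Pr_s\big[\,|x\oplus s\oplus y|\le n(\Qtol*\delta)\,\big]\le e^{-2n(1-2\delta)^2\mu^2}=\es/4 .
\]
Hence~\eqref{eq:red} yields $\Delta\le\frac34\es+\omega$, where $\omega:=\|\Ex W_\theta\|$ and now
\[
 W_\theta:=\sum_{x,s}p(s)\,\sM_x^\theta\otimes P_x^\theta\otimes R^\theta_{x\oplus s},
 \qquad P_x^\theta:=\sum_{|e|\le w}B^\theta_{x\oplus e} .
\]
Put $\eta:=\es/8$ and $\Lambda:=\ln(1/\eta)$. We must show $\omega\le2\eta$.

\emph{The noise register.} Introduce $n$ qubits $F$ in the state $\ket\xi=\sum_s\sqrt{p(s)}\ket s$. Let $Z^e\ket s=(-1)^{e\cdot s}\ket s$ and $\ket{\xi_e}:=Z^e\ket\xi$. If $|e|=j$, the average of the $n$ single-qubit factors of $\xi_e$ is a density matrix $\tau_j$ with determinant $4\delta(1-\delta)\frac jn(1-\frac jn)$. Its entropy is therefore $H(\tau_j)=h(j/n)-g_\delta(j/n)$.

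This also identifies $g_\delta(Q)$ as the conditional entropy of a bit of bias $Q$ given the corresponding qubit. So $g_\delta$ is concave and symmetric about $\frac12$, and thus nondecreasing on $[0,\frac12]$.

Put $D:=2\sqrt{n\Lambda}$, and let $\Pi_j$ project onto the eigenvalues of $\tau_j^{\otimes n}$ that are at most $e^D2^{-nH(\tau_j)}$. Expanding the tensor power shows that $\sum_{|e|=j}\ket{\xi_e}\bra{\xi_e}\le2^{nh(j/n)}\tau_j^{\otimes n}$. Consequently
\begin{equation}\label{eq:frame}
 \sum_{|e|\le w}\Pi_{|e|}\ket{\xi_e}\bra{\xi_e}\Pi_{|e|}\le L_B:=(n+1)\,e^D\,2^{ng_\delta(\Qtol+\mu)} .
\end{equation}

The projection hardly changes $\xi_e$. To see this, measure each qubit of $\xi_e$ in the eigenbasis of $\tau_j$, where $j=|e|$. Let $Y_i\ge0$ be minus the natural logarithm of the eigenvalue found. The $Y_i$ are independent and $\sum_i\Ex Y_i=nH(\tau_j)\ln2$. Also $\sum_i\Ex Y_i^2\le n$, because $x\ln^2x<0.55$ on $[0,1]$ and $x\ln^2x<0.25$ on $[\frac12,1]$.

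For $\kappa\ge0$ we have $\Ex e^{-\kappa Y_i}\le\exp(-\kappa\Ex Y_i+\kappa^2\Ex Y_i^2/2)$. With $\kappa=D/n$, Markov's inequality gives
\begin{equation}\label{eq:typ}
 \|(1-\Pi_{|e|})\xi_e\|^2=\Pr\Big[\sum_i(Y_i-\Ex Y_i)<-D\Big]\le e^{-D^2/(2n)}=\eta^2 .
\end{equation}

\emph{The two families.} Define a contraction from $AB$ to $ABF$ and an operator on $ABEF$ by
\begin{align*}
 S_\theta&:=\sum_y\sum_{|e|\le w}\sM^\theta_{y\oplus e}\otimes B_y^\theta\otimes Z^e\Pi_{|e|}\ket{\xi_e},\\
 \widetilde W_\theta&:=\sum_{x,s}\sM_x^\theta\otimes P_x^\theta\otimes R^\theta_{x\oplus s}\otimes\ket s\bra s .
\end{align*}
Then $0\le\widetilde W_\theta\le1$ and $\bra\xi\widetilde W_\theta\ket\xi=W_\theta$. For a top unit eigenvector $\phi$ of $\Ex W_\theta$, put
\[
 u_\theta:=\widetilde W_{\bar\theta}(\phi\otimes\xi),\qquad v_\theta:=S_\theta W_\theta\phi .
\]
Both families have mean squared norm at most $\omega$.

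The projectors $\sM^\theta_{y\oplus e}\otimes B_y^\theta$ with $|e|\le w$ are mutually orthogonal, and their sum fixes $W_\theta\phi$. By~\eqref{eq:typ}, $\|v_\theta-W_\theta\phi\otimes\xi\|\le\eta\|W_\theta\phi\|$, so $\|\Ex v-\omega\,\phi\otimes\xi\|\le\eta\sqrt\omega$. Since $\ip{\Ex u}{\phi\otimes\xi}=\omega$ and $\|\Ex u\|\le\sqrt\omega$,
\begin{equation}\label{eq:lower}
 |\ip{\Ex u}{\Ex v}|\ge\omega^2-\eta\,\omega .
\end{equation}

\emph{The overlaps.} Let $\widetilde\sM^\theta_{\tx}:=\sum_s\sM^\theta_{\tx\oplus s}\otimes\ket s\bra s$. The operator $\widetilde\sM^{\bar\theta}_{\tx}S_\theta$ is block diagonal in Bob's outcome $y$. In block $y$, apply it to $\sum_{|e|\le w}a_e\ket{y\oplus e}$, written in the bases $\theta$. Basis vectors $x$ of $\bar\theta$ and $z$ of $\theta$ have inner product $2^{-n/2}(-1)^{x\cdot z}$. The resulting amplitude of $\ket{\tx\oplus s}\ket s$ is therefore
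\[
 (-1)^{(\tx\oplus s)\cdot y}\,2^{-n/2}\sum_{|e|\le w}a_e(-1)^{\tx\cdot e}\bra s\Pi_{|e|}\ket{\xi_e} .
\]
Summing the squared moduli over $s$ and using~\eqref{eq:frame} gives $\|\widetilde\sM^{\bar\theta}_{\tx}S_\theta\|^2\le2^{-n}L_B$.

Now let $a$ and $b$ differ in $d$ positions. Then $\widetilde\sM^{\bar a}_{\tx}$ is at most the sum of the $2^d$ projectors $\widetilde\sM^{\bar b}_{\tx'}$ for which $\tx'$ agrees with $\tx$ outside these positions. Moreover $\widetilde W_{\bar a}^2\le\sum_{\tx}\widetilde\sM^{\bar a}_{\tx}\otimes(R^{\bar a}_{\tx})^2$. Hence
\[
 |\ip{u_a}{v_b}|^2\le\|\widetilde W_{\bar a}S_b\|^2\le2^{d-n}L_BL_E .
\]

Suppose $\omega>2\eta$. Then~\eqref{eq:lower} and Lemma~\ref{lem:int} give $\omega^4/4\le\omega^{2-2t}[L_BL_E(\frac12+\sigma)^n]^t$. So $\omega$ is at most twice the right side of~\eqref{eq:game} with $c=\frac12$. Take $\sigma:=\sqrt{\Lambda/(2n)}$, which is at most $\frac13$ unless the right side of~\eqref{eq:noise} is negative. Since $(2+2\sqrt2)/\ln2<7$, condition~\eqref{eq:noise} implies~\eqref{eq:cond} for the present $L_B$ and $\Lambda$. Thus $\omega\le2e^{-\Lambda}=2\eta$, a contradiction.
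\end{proof}

\subsection*{Growing the basis key}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
Implicit constants depend only on $Q$, $q$ and $\delta$. We may assume that $M/\ln(1/\e)$ exceeds any given constant, since otherwise the claim is empty for large $C$.

\emph{One run.} Consider $M'$ signals and a target $\e'$, with $M'/\ln(1/\e')$ large. Take $n=M'$ in recycling mode and $n=M'/2-O(\sqrt{M'\ln(1/\e')})$ in public mode. Take $\Qtol=Q+O(\sqrt{\ln(1/\e')/n})$. By Hoeffding's inequality, we can arrange that sifting fails, or the honest error count exceeds its threshold, with probability at most $\e'/3$ each.

Alice sends a universal$_2$ hash of $\lceil nh(\Qtol*\delta)+\log(3/\e')\rceil$ bits. Bob searches the ball of radius $n(\Qtol*\delta)$ around $\mathbf Y$. A wrong candidate matches with probability at most $\e'/3$. Put $\ec=\es=\e'/2$. By Theorem~\ref{thm:main} or~\ref{thm:noise}, the run is $\e'$-secure and gains $rM'-O(\sqrt{M'\ln(1/\e')})$ bits in recycling mode. In public mode the leading term is $rM'/2$.

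\emph{The schedule.} Let $\varrho:=1/(1+r/4)$, and let $J$ be the largest integer with $\varrho^JM\ge\sqrt{M\ln(1/\e)}$. Put
\[
 M_j:=\lfloor(1-\varrho)\varrho^jM\rfloor\quad(0\le j<J),\qquad
 M_J:=M-\sum_{j<J}M_j,\qquad \e_j:=\e^2\,2^{-2j-5}.
\]
Execute run $J$ in public mode. Then execute runs $J-1,\dots,0$ in recycling mode, each with the entire output of the previous run as $\Theta$. Run $j$ uses $M_j$ signals and the target $\e_j$. If any run aborts, the whole protocol aborts. On the honest channel this has probability at most $\sum_j\e_j\le\e$.

All ratios $M_j/\ln(1/\e_j)$ are large, so every run gains at least $rM_j/4$ bits. At least $\varrho^{j+1}M$ signals precede run $j<J$. The available key thus has at least $\frac r4\varrho^{j+1}M=(1-\varrho)\varrho^jM\ge M_j$ bits, as required. The final key falls short of $rM$ by at most
\[
 rM_J+O\Big(\sum_{j\ge0}\sqrt{\varrho^jM\,(\ln(1/\e)+j)}\Big)=O\big(\sqrt{M\ln(1/\e)}\big).
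\]

\emph{Composition.} Bob's device may remember information about the key of the previous run. Suppose first that this key is exactly uniform and independent of $E$. The states of the device and $E$ for different values of $\Theta$ then have the same marginal on $E$. Each of them arises from one fixed purification of this marginal by a channel on the purifying system. This channel commutes with Eve's attack and can be absorbed into $B_y^\Theta$, which was allowed to depend on all of $\Theta$. So the bound for one run applies.

After run $j$, the joint state of the keys, the abort flag and $E$ is $\e_j$-close to an ideal one. By Uhlmann's theorem and the Fuchs--van de Graaf inequalities, the state including the device is $\sqrt{2\e_j}$-close to an extension of that ideal state. Dephasing keeps the keys and the flag classical in this extension. Making this replacement after every run costs $\sum_j\sqrt{2\e_j}\le\e/2$ in total. The final state is thus $\e/2$-close to some ideal state, and the triangle inequality gives~\eqref{eq:sec}.
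\end{proof}

\subsection*{The asymmetric protocol}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Write $h:=h(\Qtol)$. Condition on the detection pattern, the set of positions with matching bases, the bases outside the $N$ kept positions, and the seeds for error correction and the tag. Each kept position then lies in $T$ independently with probability $1/m$.

Let $\sN_z^T$, for $z\in\{0,1\}^T$, be Alice's $\mathbb Z$ measurement on $T$. Let $\sM_x^T$ be her $\mathbb X$ measurement on the $n$ key positions. Let $P_z^T$ be the POVM element for Bob passing the test when Alice announces $z$, so that $\sum_zP_z^T\le2^{h|T|}$. Apply Lemma~\ref{lem:hash} for each $(T,z)$ and put $R_x^{T,z}:=|A_x^{T,z}|$. This gives $\Delta\le\omega:=\|\Ex W_T\|$, where
\[
 W_T:=\sum_{z,x}\sN_z^T\otimes\sM_x^T\otimes P_z^T\otimes R_x^{T,z},
 \qquad\sum_x(R_x^{T,z})^2\le L_0 ,
\]
and $W_T:=0$ if $N-|T|<n$.

We may assume that the $\mathbb Z$ measurement is projective. Indeed, embed each $A_i$ by the isometry $I=\sum_z\ket z\otimes\sqrt{\sM_z^1}$. Replace $\sM^1_z$ by $\ket z\bra z\otimes1$ and $\sM_x^0$ by $I\sM_x^0I^\dagger$. This preserves $c$ and does not decrease $\omega$. The new $\mathbb X$ operators sum to at most one, which is all we use. Let $\phi$ be a top unit eigenvector of $\Ex W_T$.

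\emph{A decoder for each set.} Call an operator $F=\sum_z\sN_z^T\otimes F_z$ a \emph{$T$-guess} if the $F_z\ge0$ act on $B$ and $\sum_zF_z\le1$. The $T$-guesses form a compact convex set. Put $\kappa_T:=\kappa\,2^{-h|T|}$, with $\kappa>0$ to be chosen below. Let $F_T$ be a $T$-guess that minimizes $\bra\phi(F+\kappa_T)^{-1}\ket\phi$, and define
\[
 U_T:=F_T(F_T+\kappa_T)^{-1}=\sum_z\sN_z^T\otimes U_z^T,
 \qquad u_T:=(1-U_T)\phi=\kappa_T(F_T+\kappa_T)^{-1}\phi .
\]
Then $0\le U_T\le1$ and $\sum_z(U_z^T)^2\le\sum_zU_z^T\le1/\kappa_T$. The derivative of the objective along the segment from $F_T$ to any $T$-guess $F$ is nonnegative. This means that
\begin{equation}\label{eq:opt}
 \bra{u_T}F\ket{u_T}\le\bra{u_T}F_T\ket{u_T}\le\kappa_T .
\end{equation}
Put $\eta:=\Ex\ip{u_T}\phi$. Since $0\le1-U_T\le1$, we have $\Ex\|u_T\|^2\le\eta$.

\emph{Interpolation.} Let $v_T:=W_T\phi$. Then $\Ex\|v\|^2\le\omega$ and $\ip{\Ex u}{\Ex v}=\omega\eta$. For any sets $S$ and $T$,
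\[
 W_T^2\le\sum_z\sN_z^T\otimes P_z^T
 \le\sum_{z'\in\{0,1\}^S}\sN_{z'}^S\otimes\sum_{z:\ z=z'\text{ on }S\cap T}P_z^T .
\]
The right side is $2^{h|T|+|S\setminus T|}$ times an $S$-guess. By~\eqref{eq:opt},
\[
 |\ip{u_S}{v_T}|^2\le\bra{u_S}W_T^2\ket{u_S}\le\kappa\;2^{(1-h)|S\setminus T|}\,2^{h|T\setminus S|}.
\]
Lemma~\ref{lem:int} applies with $p=1/m$, $\gamma^2=\kappa$ and $(\alpha+\beta)^2=2^{1-h}+2^h+2\sqrt2<6$. It gives
\[
 \omega\eta\le\big(\kappa\,e^{6k\sigma}\big)^{2\sigma/(1+\sigma)} .
\]
Choose $\sigma:=\sqrt{\Lambda/(12k)}\le\frac13$ and $\ln(1/\kappa):=2\sqrt{3k\Lambda}+\Lambda/2$. Then $\omega\eta\le e^{-\Lambda}=\es/(4m^2)$. Also $m\log(1/\kappa)\le N\nu$, because $2\sqrt3/\ln2<5$. If $\eta\ge1/(4m^2)$, then $\omega\le\es$ and we are done.

\emph{Covering the block.} Suppose $\eta<1/(4m^2)$. Assign each position independently and uniformly to one of $m$ sets $T_1,\dots,T_m$. Each $T_j$ is distributed as $T$, so $\Ex\sum_j\|u_{T_j}\|\le m\sqrt\eta<\frac12$. Fix a partition for which this sum is below $\frac12$, and put
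\[
 U:=U_{T_1}\cdots U_{T_m}=\sum_{z\in\{0,1\}^N}\sN_z\otimes U_z .
\]
Telescoping gives $\|\phi-U\phi\|\le\frac12$. Summing over the bits in $T_m$, then over those in $T_{m-1}$, and so on, gives
\[
 \sum_zU_zU_z^\dagger\le\prod_j\kappa_{T_j}^{-1}\le L_B:=2^{N(h+\nu)} .
\]
For all $T$ and $x$ it follows that
\[
 \|U^\dagger\sM_x^TU\|=\Big\|\sum_z\sqrt{\sM_x^T}\,\sN_z\sqrt{\sM_x^T}\otimes U_zU_z^\dagger\Big\|\le c^nL_B .
\]
The operator $U$ commutes with the projectors $\sN_z^T$ and acts trivially on $E$. So~\eqref{eq:kad} yields
\[
 U^\dagger W_T^2U\le c^nL_B\sum_z\sN_z^T\otimes\sum_x(R_x^{T,z})^2\le c^nL_BL_0 .
\]
Finally,
\[
 \omega/2\le\omega\,|\bra\phi U\ket\phi|=|\bra\phi(\Ex W_T)\,U\ket\phi|\le\sqrt{c^nL_BL_0}\,,
\]
and the right side is at most $\es/2$ by~\eqref{eq:asym}.
\end{proof}

\section*{Supplementary Note 2: Statistics}

This note proves the two lemmas and the converse bound.

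\begin{proof}[Proof of Lemma~\ref{lem:hash}]
Let $\mathsf m(x)$ be the $\lambda$-bit message, and put $\chi_x(f,s):=\mathbf 1[f(x)=s]-2^{-j}$. Let $D_{f,\mathsf m,s}$ project onto the positive part of $\sum_{x:\,\mathsf m(x)=\mathsf m}\chi_x(f,s)\rho_x$. The latter operators sum to zero over $s$. Hence $\Delta=\sum_x\tr(\rho_xA_x)$ with
\[
 A_x:=\Ex_f\sum_s\chi_x(f,s)\,D_{f,\mathsf m(x),s}
 =\Ex_f\sum_s\chi_x(f,s)\big(D_{f,\mathsf m(x),s}-\tfrac12\big).
\]
The first expression is a difference of two operators between $0$ and $1$, so $\|A_x\|\le1$.

For the inner product $\Ex_f\sum_s$, the functions $\chi_x$ have Gram matrix $\Gamma_{xx'}=\Pr[f(x)=f(x')]-2^{-j}$. Its diagonal entries are at most one and its other entries are nonpositive. For a real vector $a$ with entrywise modulus $a_+$, this gives $a^{\mathsf T}\Gamma a+a_+^{\mathsf T}\Gamma a_+\le2\|a\|^2$. Since $\Gamma\ge0$, we get $\|\Gamma\|\le2$. For every unit vector $\varphi$, therefore,
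\[
 \sum_x\|A_x\varphi\|^2\le2\sum_{\mathsf m}\Ex_f\sum_s\big\|(D_{f,\mathsf m,s}-\tfrac12)\varphi\big\|^2=2^{j+\lambda-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:int}]
Let $\pi=(1-p,p)$. For complex $z$ define
\[
 \pi_z(i,j):=(1-z)\,\pi(i)\,\mathbf 1[i=j]+z\,\pi(i)\pi(j),
 \qquad
 f(z):=\sum_{a,b}\ip{u_a}{v_b}\prod_{l=1}^N\pi_z(a_l,b_l).
\]
Then $f$ is a polynomial with $f(1)=\ip{\Ex u}{\Ex v}$.

In the space of vector-valued functions with inner product $\Ex\ip\cdot\cdot$, we have $f(z)=\langle u,\mathcal T_z^{\otimes N}v\rangle$. Here $\mathcal T_z=(1-z)\,\mathrm{id}+z\,\mathcal P$, and $\mathcal P$ is the orthogonal projection that averages over one bit. The operator $\mathcal T_z$ is normal with eigenvalues $1$ and $1-z$. Hence
\begin{equation}\label{eq:disc}
 |f(z)|^2\le\Ex\|u\|^2\;\Ex\|v\|^2\qquad\text{whenever }|1-z|\le1 .
\end{equation}

Substitute $z=2t/(\zeta+t)$ with $0\le\operatorname{Re}\zeta\le1$. Then $|1-z|=|\zeta-t|/|\zeta+t|\le1$. So $f$ is a bounded analytic function of $\zeta$ on this strip, and~\eqref{eq:disc} holds throughout.

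On the line $\operatorname{Re}\zeta=1$ we have $\operatorname{Re}z=\frac{1+t}{2t}|z|^2$. Put $s^2:=p(1-p)|z|^2/\sigma$ with $s\ge0$, and note that $1/\sigma=(2+t)/t$. Then
\[
 (1-p)\,|1-pz|^2+p\,|1-(1-p)z|^2=1-p(1-p)\big(4\operatorname{Re}z-|z|^2\big)=1-s^2 .
\]
The weights are $\pi_z(0,0)=(1-p)(1-pz)$, $\pi_z(1,1)=p(1-(1-p)z)$ and $\pi_z(0,1)=\pi_z(1,0)=p(1-p)z$. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
 |\pi_z(0,0)|+|\pi_z(1,1)|+\alpha|\pi_z(1,0)|+\beta|\pi_z(0,1)|
 &\le\sqrt{1-s^2}+s\,(\alpha+\beta)\sqrt{p(1-p)\sigma}\\
 &\le\sqrt{1+p(1-p)(\alpha+\beta)^2\sigma}\,.
\end{align*}
The hypothesis and the triangle inequality now give $|f|^2\le\gamma^2[1+p(1-p)(\alpha+\beta)^2\sigma]^N$ on this line.

Hadamard's three-lines theorem bounds the modulus at $\zeta=t\in(0,1]$ by the supremum on $\operatorname{Re}\zeta=0$ to the power $1-t$, times the supremum on $\operatorname{Re}\zeta=1$ to the power $t$. Since $\zeta=t$ corresponds to $z=1$, this is the claim.
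\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Eve applies independent bit and phase flips to every signal, each with probability $Q':=Q+z\sqrt{Q(1-Q)/n}$, and keeps the purification. Once the bases are public she measures the bit error pattern. Up to a known unitary she is left with
\[
 \ket{\varphi_x}=\sum_e\sqrt{P(e)}\,(-1)^{x\cdot e}\ket e ,
\]
where $P$ is the distribution of $n$ independent bits of bias $Q'$. The string $x$ is uniform and independent of the bit errors.

Up to an event of probability $o(1)$, the protocol accepts exactly when there are at most $nQ$ bit errors. The latter event is independent of $x$ and of the linear maps. By the central limit theorem its probability tends to $G(z)$.

Let $\lambda$ be the total length of the message and the tag. With probability $1-o(1)$ the three linear maps together have rank $\ell+\lambda$. A distinguisher projects onto the span of those $\varphi_x$ that are consistent with the key, the message and the tag. This projector has rank at most $2^{n-\ell-\lambda}$, and the real state passes it with certainty.

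In the ideal state the key is independent of Eve. Given the message and the tag, her state has eigenvalues $P(e+\mathcal R)$, one for each coset of the row space $\mathcal R$ of these two maps. Put $\vartheta:=2^{\ell+\lambda-n}/n$. The ideal state passes with probability at most
\[
 \Pr_{e\sim P}\big[P(e+\mathcal R)>\vartheta\big]+1/n .
\]

A fixed nonzero vector lies in $\mathcal R$ with probability at most $2^{\lambda-n}$. By Markov's inequality, $P(e+\mathcal R)-P(e)\le\vartheta/2$ except with probability $2n\,2^{-\ell}=o(1)$. The variable $-\log P(e)$ has mean $nh(Q)+z\sqrt{nV}+O(1)$ and variance $nV(1+o(1))$, while $-\log(\vartheta/2)=nh(Q)+2z\sqrt{nV}+O(\log n)$. By the central limit theorem, the ideal state passes with probability at most $1-G(z)+o(1)$. Multiplying the resulting advantage by the acceptance probability gives $G(z)^2-o(1)$.
\end{proof}

\end{document}
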